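\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,left=22mm,right=22mm,top=22mm,bottom=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\<{\langle}
\def\>{\rangle}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}

\begin{document}
\title{A short proof of structure preservation and emergent dissipation for wave equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-25pt}

\begin{abstract}
Liu and Luo showed that a nonlinear wave equation with small-scale transport noise converges to the deterministic wave equation if the noise acts on the displacement, and to a strongly damped one if it acts on the velocity. We derive both limits from one inequality for a scalar ordinary differential equation, the It\^o isometry and Gr\"onwall's lemma. The argument gives a better rate in a stronger norm, for every Lipschitz nonlinearity and every dimension $d\ge2$. We also include short proofs of well-posedness, which yield pathwise uniqueness for the velocity model.
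\end{abstract}

\section{Introduction}\label{sec-intro}

A wave travelling through a turbulent medium is affected by motions too fine and too fast to be resolved, and it is common to represent them by a noise. The resulting stochastic wave equations have a large literature; see \cite{CN88} for regularity of solutions, \cite{Chow02} for polynomial nonlinearities and \cite{Dalang09} for a survey.

This note concerns a model of random advection studied by Liu and Luo \cite{LL25}. On the torus $\T^d=\R^d/\Z^d$, $d\ge2$, it reads
\begin{equation}\label{eq-intro}
\partial_t^2u=\Delta u+f(u)+\dot W\circ\nabla\Phi,\qquad W(t,x)=\sum_{k\ge1}\sigma_k(x)B^k_t .
\end{equation}
The $B^k$ are independent real Brownian motions, the $\sigma_k$ are real vector fields, and the transported quantity $\Phi$ is either $u$ or $\partial_tu$.

Galeati \cite{Gal20} discovered that transport noise concentrated at small scales acts in the limit as a deterministic diffusion. Flandoli, Galeati and Luo extended this to the 2D Euler equations by compactness \cite{FGL21}, and later obtained rates from maximal estimates for stochastic convolutions \cite{FGL24}; see \cite{LT26} for recent rates in positive Sobolev norms. For \eqref{eq-intro}, Liu and Luo proved that the noise disappears in the limit when $\Phi=u$. When $\Phi=\partial_tu$, it leaves the damping $\kappa\Delta\partial_tu$ familiar from Westervelt-type models in acoustics.

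The proof in \cite{LL25}, the only one we know, has two parts. Convergence is obtained from fractional time regularity, compact embeddings, Skorohod representation and identification of the limit. A rate for the second model is then obtained from maximal regularity of the heat semigroup, two maximal estimates for a stochastic convolution and a product inequality in negative Sobolev spaces. This part requires $f\in C_b^2$ and $d\in\{2,3\}$.

We use none of these tools. Instead we integrate the equation for the error once in time. The noise then enters each Fourier mode as the value of a martingale rather than as its differential, so the mode can be estimated path by path. The low modes are small by the It\^o isometry, and the high modes are small because the energy is bounded. Since the comparison takes place in $L^2$, a Lipschitz nonlinearity causes no difficulty.

The ingredients are classical. Integration in time is the usual device for proving uniqueness of weak solutions to hyperbolic equations \cite[Chapter IV]{Lad85}, and Baker \cite{Baker76} used it for $L^2$ error estimates. The covariance bound in Lemma \ref{lem-cov} is the mechanism of \cite{Gal20,FGL24,LL25}. Splitting into low and high modes is standard; see \cite{DH26} for a recent use with random advection. Our contribution is to observe that together they suffice for both models.

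We write $e_l(x)=e^{2\pi il\cdot x}$ and $\lambda_l=4\pi^2|l|^2$ for $l\in\Z^d$. A star denotes complex conjugation, $\<g,h\>=\int_{\T^d}g\cdot h^*\,dx$, and $\hat g_l=\int_{\T^d}g\,e_{-l}\,dx$. We set
$$\|g\|_{H^s}^2=\sum_l(1+\lambda_l)^s|\hat g_l|^2,\qquad \|g\|=\|g\|_{L^2}.$$
The energy space is $\cH=H^1\times L^2$, with $\|(u,v)\|_\cH^2=\|u\|_{H^1}^2+\|v\|^2$. Matrices carry the operator norm. The time $T>0$ and the real initial datum $X_0=(u_0,v_0)\in\cH$ are fixed throughout.

\subsection{Well-posedness}

Our hypotheses are those of \cite{LL25}.

\begin{assumption}\label{asp}
(A1) The fields $\sigma_k$ are divergence-free, and for some $\kappa>0$,
$$\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y),\qquad Q(0)=2\kappa I_d .$$
(A2) The function $f:\R\to\R$ is Lipschitz with constant $L$.
\end{assumption}

Put $v=\partial_tu$. The It\^o--Stratonovich correction in \eqref{eq-intro} is zero for $\Phi=u$ and is $\kappa\Delta v$ for $\Phi=v$. As in \cite{LL25}, we take the It\^o systems as the definition of the models:
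\begin{align}
du&=v\,dt,& dv&=\big(\Delta u+f(u)\big)\,dt+\sum_k\sigma_k\cdot\nabla u\,dB^k_t,\tag{SWE 1}\label{SWE1}\\
du&=v\,dt,& dv&=\big(\Delta u+\kappa\Delta v+f(u)\big)\,dt+\sum_k\sigma_k\cdot\nabla v\,dB^k_t.\tag{SWE 2}\label{SWE2}
\end{align}
To treat them together, we set $(\nu,\Phi)=(0,u)$ for \eqref{SWE1} and $(\nu,\Phi)=(\kappa,v)$ for \eqref{SWE2}. The limit equation is
\begin{equation}\tag{WE}\label{WE}
\partial_t^2\bar u=\Delta\bar u+\nu\Delta\partial_t\bar u+f(\bar u),\qquad \big(\bar u(0),\partial_t\bar u(0)\big)=X_0 .
\end{equation}
By a stochastic basis we mean a filtered probability space satisfying the usual conditions, together with the Brownian motions $B^k$.

\begin{definition}\label{def-sol}
A weak solution is a progressively measurable $X=(u,v)\in L^2(\Omega;L^\infty([0,T];\cH))$ such that, for each $\phi\in C^\infty(\T^d)$ and $t\in[0,T]$, almost surely
$$\aligned
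\<u(t),\phi\>&=\<u_0,\phi\>+\int_0^t\<v,\phi\>\,dr,\\
\<v(t),\phi\>&=\<v_0,\phi\>+\int_0^t\big(\<u+\nu v,\Delta\phi\>+\<f(u),\phi\>\big)\,dr-\sum_k\int_0^t\<\Phi,\sigma_k\cdot\nabla\phi\>\,dB^k_r .
\endaligned$$
A weak solution $\bar X=(\bar u,\bar v)\in L^\infty([0,T];\cH)$ of \eqref{WE} satisfies these identities without the stochastic integral.
\end{definition}

\begin{theorem}\label{thm-wp1}
On every stochastic basis, \eqref{SWE1} has a pathwise unique weak solution. Its paths are continuous in $\cH$, and
$$\E\sup_{t\le T}\|X_t\|_\cH^2\le C\big(1+\|X_0\|_\cH^2\big),\qquad C=C(T,\kappa,L,|f(0)|).$$
\end{theorem}

\begin{theorem}\label{thm-wp2}
On every stochastic basis, \eqref{SWE2} has a pathwise unique weak solution, and almost surely
$$\sup_{t\le T}\|X_t\|_\cH\le C_{ub}:=\big(\|X_0\|_\cH+T|f(0)|\big)e^{(1+L)T}.$$
For each $\nu\ge0$, equation \eqref{WE} has a unique weak solution, which obeys the same bound.
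\end{theorem}

\begin{remark}
These statements contain Theorems 1.2 and 1.4 of \cite{LL25}. We prove them so that no result of that paper is needed. For \eqref{SWE2}, only probabilistically weak solutions are constructed there, and pathwise uniqueness is left open \cite[Remark 4.6]{LL25}.
\end{remark}

\subsection{Scaling limits}

We measure the spatial correlation of the noise by
$$q:=\sup_{j\in\Z^d}|\hat Q_j|\le\|Q\|_{L^1}.$$
The main result is the following estimate.

\begin{theorem}\label{thm-main}
Let $X=(u,v)$ be a weak solution of \eqref{SWE1} or \eqref{SWE2}, and let $\bar X=(\bar u,\bar v)$ be a weak solution of \eqref{WE} with $\nu=0$ or $\nu=\kappa$, respectively. Choose $K$ such that
\begin{equation}\label{eq-K}
\E\sup_{t\le T}\|X_t\|_\cH^2\le K^2,\qquad\sup_{t\le T}\|\bar X_t\|_\cH\le K.
\end{equation}
There is a constant $C=C(d,T,\kappa,L)$ such that, for all $s\in[0,1)$,
$$\E\,\|u-\bar u\|_{C([0,T];H^s)}^2\le CK^2\,q^{\frac{2(1-s)}{d+2}}.$$
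\end{theorem}

The scaling limits of Liu and Luo \cite[Theorems 1.7 and 1.8]{LL25} follow directly.

\begin{corollary}\label{cor-main}
For $N\ge1$, let $\{\sigma_k^N\}_k$ satisfy (A1) with covariance $Q^N$ and the same $\kappa$, and suppose that $\|Q^N\|_{L^1}\to0$. Let $(u^N,v^N)$ be the corresponding solutions of \eqref{SWE1} or of \eqref{SWE2}, and let $(\bar u,\bar v)$ be the unique weak solution of \eqref{WE} with $\nu=0$ or $\nu=\kappa$, respectively.
\begin{itemize}
\item[\rm(i)] For every $\gamma\in(0,1]$,
$$\lim_{N\to\infty}\E\Big[\|u^N-\bar u\|_{C([0,T];H^{1-\gamma})}^2+\|v^N-\bar v\|_{C([0,T];H^{-\gamma})}^2\Big]=0 .$$
\item[\rm(ii)] In the case of \eqref{SWE2}, for $a\in(0,\frac12)$ and $\epsilon\in(0,a]$,
$$\E\,\|u^N-\bar u\|_{C([0,T];H^{-a})}\le C(d,T,\kappa,L)\,C_{ub}\,\|Q^N\|_{L^1}^{\frac{a-\epsilon}{d}}.$$
\end{itemize}
\end{corollary}

In \cite{LL25}, part (ii) assumes $f\in C_b^2$ and $d\in\{2,3\}$, and no rate is given for \eqref{SWE1}. Theorem \ref{thm-main} improves (ii) from $H^{-a}$ to $L^2$, and from an exponent below $\frac1{2d}$ to $\frac1{d+2}$. We do not claim that this exponent is optimal.

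\subsection{Organization of the paper}

Section \ref{sec-prelim} contains two elementary lemmas. Theorems \ref{thm-wp1} and \ref{thm-wp2} are proved in Sections \ref{sec-wp1} and \ref{sec-wp2}, and the scaling limits in Section \ref{sec-limit}. The proof of Theorem \ref{thm-main} uses only Section \ref{sec-prelim}, so a reader interested in that theorem can pass from there directly to Section \ref{sec-limit}.

\section{Preliminaries}\label{sec-prelim}

We begin with the properties of the noise.

\begin{lemma}\label{lem-cov}
Under (A1), we have $q\le\|Q\|_{L^1}\le2\kappa$. Moreover, for $h\in L^2(\T^d;\C^d)$,
\begin{align}
\sum_k\|\sigma_k\cdot h\|^2&=2\kappa\|h\|^2,\label{eq-trace}\\
\sum_k|\<h,\sigma_k\>|^2&=\sum_j(\hat Q_j\hat h_j)\cdot\hat h_j^*\le q\|h\|^2.\label{eq-cov}
\end{align}
\end{lemma}

\begin{proof}
The condition on $Q(0)$ says that $\sum_k|\sigma_k(x)\cdot\xi|^2=2\kappa|\xi|^2$ for $\xi\in\C^d$. This gives \eqref{eq-trace} by integration, and $|Q(x-y)|\le2\kappa$ by Cauchy--Schwarz. Expanding the squares on the left of \eqref{eq-cov} gives $\<Q*h,h\>$, to which we apply Parseval's identity.
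\end{proof}

Taking $\phi=e_l$ in Definition \ref{def-sol}, we obtain
\begin{equation}\label{eq-modes}
\aligned
d\hat u_l&=\hat v_l\,dt,\qquad d\hat v_l=\big(-\lambda_l\hat u_l-\nu\lambda_l\hat v_l+\<f(u),e_l\>\big)\,dt+dM_l,\\
M_l(t)&:=-\sum_k\int_0^t\<\Phi,\sigma_k\cdot\nabla e_l\>\,dB_r^k .
\endaligned
\end{equation}
Conversely, these equations imply the identities of Definition \ref{def-sol}, by \eqref{eq-trace} and the density of trigonometric polynomials in $C^2$.

We always use the version of a solution whose Fourier coefficients are the continuous processes given by \eqref{eq-modes}. Then $t\mapsto\|X_t\|_\cH$ is lower semicontinuous by Fatou's lemma. Hence a bound on $\|X_t\|_\cH$ by a continuous function holds for all $t$ once it holds for almost all $t$. In particular the paths are bounded in $\cH$, and therefore continuous in $H^s\times H^{s-1}$ for $s<1$.

The next lemma is deterministic and concerns a single mode.

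\begin{lemma}\label{lem-ode}
Let $\lambda,\nu\ge0$ and let $y\in C^1([0,T];\C)$ satisfy
$$y'(t)+\nu\lambda y(t)+\lambda\int_0^ty(r)\,dr=F(t),\qquad y(0)=0 .$$
Then, for $t\le T$,
$$\sup_{r\le t}|y(r)|^2\le\frac{e^T}{1+2\nu\lambda}\int_0^t|F(r)|^2\,dr .$$
\end{lemma}

\begin{proof}
Put $\mathcal E(t)=|y(t)|^2+\lambda\big|\int_0^ty\,dr\big|^2$. By the equation and Young's inequality,
$$\mathcal E'=2\,{\rm Re}(y^*F)-2\nu\lambda|y|^2\le|y|^2+\frac{|F|^2}{1+2\nu\lambda}\le\mathcal E+\frac{|F|^2}{1+2\nu\lambda}.$$
Since $\mathcal E(0)=0$, Gr\"onwall's lemma gives the claim.
\end{proof}

\section{Well-posedness for \eqref{SWE1}}\label{sec-wp1}

The coefficients of \eqref{SWE1} are Lipschitz on $\cH$, so the standard contraction argument applies \cite[Chapter 7]{DPZ14}. We write it in the moving frame of \cite{FTT10}.

\begin{proof}[Proof of Theorem \ref{thm-wp1}]
Let $S_t$ be the solution group of $\partial_tu=v$, $\partial_tv=\Delta u-u$. It rotates each vector $\big((1+\lambda_l)^{1/2}\hat u_l,\hat v_l\big)$, so it is unitary on $\cH$. Set
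$$b(u,v)=(0,u+f(u)),\qquad G_k(u,v)=(0,\sigma_k\cdot\nabla u).$$
Then $b$ is $(1+L)$-Lipschitz on $\cH$, and $\sum_k\|G_kX\|_\cH^2\le2\kappa\|X\|_\cH^2$ by \eqref{eq-trace}. The product rule, applied to each mode in \eqref{eq-modes}, shows that $X$ is a weak solution exactly when $Y_t=S_{-t}X_t$ satisfies
$$Y_t=(\Gamma Y)_t:=X_0+\int_0^tS_{-r}b(S_rY_r)\,dr+\sum_k\int_0^tS_{-r}G_kS_rY_r\,dB_r^k$$
and belongs to the Banach space of continuous adapted $\cH$-valued processes with $\E\sup_{t\le T}\|Y_t\|_\cH^2<\infty$. By Doob's inequality and the It\^o isometry, $\Gamma$ maps this space into itself, and
$$\aligned
\E\sup_{r\le t}\|(\Gamma Y-\Gamma Y')_r\|_\cH^2&\le C\int_0^t\E\|Y_r-Y'_r\|_\cH^2\,dr,\\
\E\sup_{r\le t}\|(\Gamma Y)_r\|_\cH^2&\le3\|X_0\|_\cH^2+C\int_0^t\big(1+\E\|Y_r\|_\cH^2\big)\,dr,
\endaligned$$
with $C=C(T,\kappa,L,|f(0)|)$. Iterating the first inequality shows that a power of $\Gamma$ is a contraction, so $\Gamma$ has a unique fixed point. The second inequality and Gr\"onwall's lemma give the bound.
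\end{proof}

\section{Well-posedness for \eqref{SWE2}}\label{sec-wp2}

In this section we allow any $0\le\kappa\le\nu$, with $\Phi=v$. The case $\nu=\kappa>0$ is \eqref{SWE2}. In the case $\kappa=0$ all $\sigma_k$ vanish; we then take $\Omega$ to be a single point and obtain \eqref{WE}.

We first solve the linear problem
\begin{equation}\label{eq-lin}
du=v\,dt,\qquad dv=(\Delta u-u+\nu\Delta v+g)\,dt+\sum_k\sigma_k\cdot\nabla v\,dB^k_t,
\end{equation}
understood as in Definition \ref{def-sol} with $g-u$ in place of $f(u)$. The following lemma is a wave analogue of the linear theory of Galeati and Luo \cite[Section 3]{GL23}. Its uniqueness part adapts the energy spectrum argument of \cite{BFM10} and \cite[Section 4.2]{Gal20}.

\begin{lemma}\label{lem-lin}
Let $g\in L^2(\Omega\times[0,T];L^2)$ be progressively measurable. For each $X_0\in\cH$, equation \eqref{eq-lin} has a pathwise unique weak solution, and almost surely
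\begin{equation}\label{eq-linbound}
\|X_t\|_\cH\le\|X_0\|_\cH+\int_0^t\|g(r)\|\,dr\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Existence.} Let $\Pi_n$ be the projection onto the modes $|l|\le n$. Let $X^n=(u^n,v^n)$ solve the finite-dimensional linear equation obtained by applying $\Pi_n$ to the right-hand side of \eqref{eq-lin} and to $X_0$. Since $\<v^n,\sigma_k\cdot\nabla v^n\>=0$, It\^o's formula and \eqref{eq-trace} give
$$\frac{d}{dt}\|X^n\|_\cH^2=2\<g,v^n\>-2\nu\|\nabla v^n\|^2+\sum_k\|\Pi_n(\sigma_k\cdot\nabla v^n)\|^2\le2\|g\|\,\|X^n\|_\cH .$$
Thus $X^n$ satisfies \eqref{eq-linbound}.

Let $\mathbb H$ be the Hilbert space of progressively measurable elements of $L^2(\Omega\times[0,T];\cH)$. A subsequence of $X^n$ converges weakly in $\mathbb H$ to some $X$. The processes satisfying \eqref{eq-linbound} almost everywhere form a closed convex set, which therefore contains $X$.

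For $n\ge|l|$, the process $X^n$ satisfies the $l$-th Fourier component of \eqref{eq-lin} in integral form. Each term involving the unknown is a bounded linear map from $\mathbb H$ to $L^2(\Omega\times[0,T])$; for the stochastic integral this follows from the It\^o isometry and \eqref{eq-trace}. Hence $X$ satisfies the same identities almost everywhere. Its version with continuous Fourier coefficients is a weak solution, and satisfies \eqref{eq-linbound} for all $t$ by lower semicontinuity.

\textbf{Uniqueness.} By linearity we may assume $X_0=0$ and $g=0$. Put
$$\beta_l(t)=\int_0^t\E|\hat v_l(r)|^2\,dr,\qquad m=\max_l\beta_l(T).$$
The maximum exists because $\sum_l\beta_l(T)<\infty$. Applying \eqref{eq-cov} to $h=v\nabla e_{-l}$, we find
$$\E|M_l(t)|^2=\sum_jc_{lj}\,\beta_{l+j}(t),\qquad c_{lj}:=4\pi^2\,l\cdot\hat Q_jl .$$
By \eqref{eq-cov} with $h=l\,e_j$, we have $c_{lj}=4\pi^2\sum_k|\<e_j,l\cdot\sigma_k\>|^2\ge0$. So $\sum_jc_{lj}=2\kappa\lambda_l$ by Parseval's identity and \eqref{eq-trace}. Therefore $\E|M_l(t)|^2\le2\nu\lambda_lm$.

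Now apply It\^o's formula to $|\hat v_l|^2+(1+\lambda_l)|\hat u_l|^2$. The local martingale term has mean zero, since the square root of its quadratic variation is at most a constant times the integrable variable $\sup_t\|v(t)\|^2$. We obtain
$$\beta_l'(t)\le\E\big[|\hat v_l(t)|^2+(1+\lambda_l)|\hat u_l(t)|^2\big]=\E|M_l(t)|^2-2\nu\lambda_l\beta_l(t)\le2\nu\lambda_l\big(m-\beta_l(t)\big).$$
It follows that $m-\beta_l(T)\ge me^{-2\nu\lambda_lT}$ for every $l$. Choosing an $l$ at which the maximum is attained gives $m=0$. Hence $v=0$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp2}]
For $X=(u,v)\in\mathbb H$, let $\Lambda X$ solve \eqref{eq-lin} with datum $X_0$ and $g=u+f(u)$. The weak solutions of the nonlinear equation are exactly the fixed points of $\Lambda$. By linearity and Lemma \ref{lem-lin},
$$\|(\Lambda X-\Lambda X')_t\|_\cH\le(1+L)\int_0^t\|X_r-X'_r\|_\cH\,dr .$$
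So a power of $\Lambda$ is a contraction on $\mathbb H$, and $\Lambda$ has a unique fixed point $X$. By \eqref{eq-linbound},
$$\|X_t\|_\cH\le\|X_0\|_\cH+T|f(0)|+(1+L)\int_0^t\|X_r\|_\cH\,dr,$$
and Gr\"onwall's lemma gives $\|X_t\|_\cH\le C_{ub}$.
\end{proof}

\section{Scaling limits for \eqref{SWE1} and \eqref{SWE2}}\label{sec-limit}

We return to $\kappa>0$ and $(\nu,\Phi)=(0,u)$ or $(\kappa,v)$. Below, $C$ denotes constants that depend only on $d,T,\kappa,L$.

\subsection{Quantitative estimate}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put
$$w=u-\bar u,\qquad g=f(u)-f(\bar u),\qquad D(t)=\E\sup_{r\le t}\|w(r)\|^2 .$$
Then $\|g\|\le L\|w\|$, and \eqref{eq-K} gives $D(T)\le\E\sup_{t\le T}\|w(t)\|_{H^1}^2\le4K^2$.

\textbf{Step 1: one mode.} Subtract from \eqref{eq-modes} the corresponding equations for $\bar X$ and integrate in time. The function $\hat w_l$ is $C^1$, vanishes at $t=0$, and satisfies
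\begin{equation}\label{eq-error}
\hat w_l'(t)+\nu\lambda_l\hat w_l(t)+\lambda_l\int_0^t\hat w_l\,dr=\int_0^t\hat g_l\,dr+M_l(t).
\end{equation}
Lemma \ref{lem-ode}, applied to each path, yields
\begin{equation}\label{eq-onemode}
\sup_{r\le t}|\hat w_l(r)|^2\le2e^T\int_0^t\bigg(\Big|\int_0^r\hat g_l\,d\tau\Big|^2+\frac{|M_l(r)|^2}{1+2\nu\lambda_l}\bigg)dr .
\end{equation}

\textbf{Step 2: the noise.} The $k$-th integrand of $M_l$ equals $\<h,\sigma_k\>$, where
$$h=e_{-l}\nabla u\quad\text{for \eqref{SWE1}},\qquad h=-v\nabla e_{-l}\quad\text{for \eqref{SWE2}}.$$
In the first case we have integrated by parts, using $\nabla\cdot\sigma_k=0$, and $\|h\|^2=\|\nabla u\|^2$. In the second case $\|h\|^2=\lambda_l\|v\|^2$ and $\nu=\kappa$. So in both cases $\|h\|^2\le C(1+2\nu\lambda_l)\|X\|_\cH^2$. The It\^o isometry and \eqref{eq-cov} give
\begin{equation}\label{eq-noise}
\E|M_l(r)|^2\le q\,\E\int_0^T\|h\|^2\,d\tau\le C(1+2\nu\lambda_l)K^2q,\qquad r\le T.
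\end{equation}

\textbf{Step 3: summation.} Let $R\ge1$. We sum \eqref{eq-onemode} over the modes $|l|\le R$, of which there are at most $(3R)^d$. By Parseval's identity,
$$\sum_l\Big|\int_0^r\hat g_l\,d\tau\Big|^2=\Big\|\int_0^rg\,d\tau\Big\|^2\le T^2L^2\sup_{\tau\le r}\|w(\tau)\|^2 .$$
For the remaining modes we use $\sum_{|l|>R}|\hat w_l|^2\le R^{-2}\|w\|_{H^1}^2$. Taking expectations and using \eqref{eq-noise}, we get
$$D(t)\le C\int_0^tD(r)\,dr+CK^2\big(qR^d+R^{-2}\big).$$
By Lemma \ref{lem-cov} we have $0<q\le2\kappa$, so we may choose $R=(2\kappa/q)^{1/(d+2)}$. Gr\"onwall's lemma then gives
$$D(T)\le CK^2q^{\frac2{d+2}},$$
which is the case $s=0$. For $s\in(0,1)$, the inequality $\|w\|_{H^s}\le\|w\|^{1-s}\|w\|_{H^1}^s$ and H\"older's inequality give $\E\sup_{t\le T}\|w(t)\|_{H^s}^2\le D(T)^{1-s}(4K^2)^s$. This completes the proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Corollary \ref{cor-main}]
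By Theorems \ref{thm-wp1} and \ref{thm-wp2}, the bound \eqref{eq-K} holds with $K$ independent of $N$. For \eqref{SWE2} we can take $K=C_{ub}$.

(i) Since $q\le\|Q^N\|_{L^1}\to0$, the convergence of $u^N$ follows from Theorem \ref{thm-main} with $s=1-\gamma$. For $z^N=v^N-\bar v$, equation \eqref{eq-error} gives
$$\sup_{t\le T}|\hat z^N_l(t)|\le(\nu\lambda_l+T\lambda_l+TL)\sup_{t\le T}\|u^N(t)-\bar u(t)\|+\sup_{t\le T}|M^N_l(t)| .$$
For fixed $l$, the right-hand side tends to zero in mean square, by Theorem \ref{thm-main}, Doob's inequality and \eqref{eq-noise}. The modes $|l|>R$ contribute at most $4K^2R^{-2\gamma}$ to $\E\sup_{t\le T}\|z^N(t)\|_{H^{-\gamma}}^2$. Let $N\to\infty$ and then $R\to\infty$.

(ii) Theorem \ref{thm-main} with $s=0$ gives
$$\E\,\|u^N-\bar u\|_{C([0,T];H^{-a})}\le\Big(\E\,\|u^N-\bar u\|_{C([0,T];L^2)}^2\Big)^{1/2}\le C\,C_{ub}\,\|Q^N\|_{L^1}^{\frac1{d+2}}.$$
The claim follows because $\|Q^N\|_{L^1}\le2\kappa$ and $0\le\frac{a-\epsilon}d<\frac1{2d}\le\frac1{d+2}$ for $d\ge2$.
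\end{proof}

\end{document}
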